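# A short proof of the covering gonality theorem for very general hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastianelli, Ciliberto, Flamini and Supino computed the covering gonality of a very general hypersurface of degree $d\ge 2n+2$ in $\mathbb P^{n+1}$, up to an ambiguity of one in a sequence of exceptional dimensions. We give a short, elementary proof, valid for $d\ge 2n$. The upper bound follows by intersecting ample divisors. The lower bound follows from rank–nullity for one map of vector bundles on $\mathbb P^1$. In a supplementary section we remove the exceptions, proving a conjecture of the same authors.

## 1. Introduction

We work over $\mathbb C$. The *gonality* of an irreducible curve is the least degree of a nonconstant map from its normalization to $\mathbb P^1$. The *covering gonality* $\operatorname{cov.gon}(X)$ is the least $c$ such that a general point of $X$ lies on an irreducible curve of gonality at most $c$. For $n\ge1$ put
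$$h=\Big\lfloor \tfrac{\sqrt{16n+1}-1}{2}\Big\rfloor,\qquad h'=\Big\lfloor \tfrac{\sqrt{16n+9}-1}{2}\Big\rfloor .$$
These are the largest integers with $\binom{h+1}2\le 2n$ and $\binom{h'+1}2\le 2n+1$. Note that $1\le h\le n$. Call $n$ *exceptional* if $n=4j^2+3j$ or $n=4j^2+5j+1$ for some $j\ge1$.

**Theorem A.** *Let $X\subset\mathbb P^{n+1}$ be a very general hypersurface of degree $d\ge 2n$. Then*
$$d-h'\le \operatorname{cov.gon}(X)\le d-h .$$
*If $n$ is not exceptional, then $\operatorname{cov.gon}(X)=d-h$, and a general point of $X$ lies on an irreducible plane curve in $X$ of gonality $d-h$. This gonality is attained by projection from a point of multiplicity $h$ on the curve.*

**Previous results.** The case $n=1$ is due to Noether, and the case $n=2$ to Lopez and Pirola [LP]. Bastianelli, De Poi, Ein, Lazarsfeld and Ullery [BDELU] proved that $\operatorname{cov.gon}(X)\ge d-n$. For $d\ge 2n+2$, Theorem A is the main theorem of [BCFS]. The proof there, the only one I know, has four parts.

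1. The fibres of a gonality map are collinear, by a Cayley–Bacharach argument [LP, BCD].
2. The resulting lines form a cone and have high contact with $X$ at its vertex. This uses a gonality bound for all subvarieties of $X$ and the ramification of congruences of lines.
3. The order of contact is bounded by applying the method of Ein, Voisin and Pacienza [E, V, P] to the variety of highly tangent lines.
4. The plane curves are constructed from an extension of Predonzan's theorem on lines in complete intersections. A separate argument shows that they cover $X$.

Later work [BCFS2, Hi] also uses or adapts part 2.

**What is new.** We keep part 1 and include a short proof of it. We do not need part 2. Collinearity already says that the equation of $X$ factors on a rational ruled surface. Differentiating this factorization and counting sections on $\mathbb P^1$ replaces both parts 2 and 3. Part 4 is replaced by a direct argument that works for every hypersurface.

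Sections 2–5 contain the whole proof of Theorem A and use only textbook facts. Section 6 pushes the same count further and proves the conjecture stated in the introduction of [BCFS].

**Theorem B.** *The last two sentences of Theorem A also hold for exceptional $n$. Thus $\operatorname{cov.gon}(X)=d-h$ for all $n\ge1$ and $d\ge2n$.*

**Notation.** Let $V=\mathbb C^{n+2}$, $\mathbb P=\mathbb P^{n+1}$, $S_d=\operatorname{Sym}^dV^*$ and $X=\{F=0\}$. Let $\mathbb G$ be the Grassmannian of lines in $\mathbb P$. Containing a given line imposes $d+1>2n=\dim\mathbb G$ conditions on $F$, so **$X$ contains no line**.

## 2. Singular plane sections

**Proposition 1.** *Every point $q\in\mathbb P$ lies on a plane $\Pi$ such that $F|_\Pi$ vanishes to order at least $h$ at some point $p\in\Pi$.*

*Proof.* The union of such planes is closed, so we may assume $q\notin X$. Denote points and representing vectors by the same letters, and expand
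$$F(p+yq+zv)=\sum F_{ij}(p,v)\,y^iz^j .$$
Here $F_{ij}$ has bidegree $(d-i-j,\,j)$ in $(p,v)$. We must solve $F_{ij}=0$ for all $i+j<h$, with $p,q,v$ independent.

The $h$ equations with $j=0$ involve only $p$. They define a closed set $P\subset X$ of dimension at least $n+1-h$. Since $q\notin P$, the projective set
$$Z=\{(p,\Pi): p\in P,\ \Pi \text{ a plane containing } p \text{ and } q\}$$
is a $\mathbb P^{n-1}$-bundle over $P$. Hence $\dim Z\ge 2n-h\ge\binom h2$.

Impose the remaining $\binom h2$ equations on $Z$ one at a time, in order of increasing $j$. Adding a combination of $p$ and $q$ to $v$ changes $F_{ij}$ by a combination of the $F_{i'j'}$ with $j'<j$ and $i'+j'\le i+j$. So, where the earlier equations hold, $F_{ij}$ depends only on $p$ and the Plücker vector $p\wedge q\wedge v$ of $\Pi$. In these two variables it has bidegree $(d-i-2j,\,j)$.

Both entries are positive, since $j\ge1$ and $i+2j\le 2h-2<d$. Thus each equation is a section of an ample line bundle on the locus cut out by the earlier ones. As $\dim Z\ge\binom h2$, there is a common zero. ∎

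## 3. Low gonality makes $F$ factor

Put $c=\operatorname{cov.gon}(X)$ and $r=d-c$. **In Sections 3 and 4 we assume $r>h$.**

By countability of the components of the Hilbert scheme, there is a smooth family $\mathcal C\to T$ of projective curves of gonality $c$, with a dominant morphism $f:\mathcal C\to X$ that maps a general fibre $C$ birationally onto its image. Cutting down $T$, we may take it smooth of dimension $n-1$. Let $\pi:C\to\mathbb P^1$ have degree $c$. The following lemma is known [BCD, Lemma 2.4 and Theorem 2.5].

**Lemma 2.** *The map $f$ sends a general fibre of $\pi$ to $c$ distinct collinear points, and $c\ge d-n$. In particular $r\le n\le c$.*

*Proof.* Put $k=d-n-2$, so that $K_X=\mathcal O_X(k)$. If $n\ge2$ then $r\ge3$. If $n=1$ then $r\ge2$ and $d\ge3$. In both cases $d+r\ge 2n+3$, that is, $c\le 2k+1$.

The Jacobian determinant of $f$ restricts to a nonzero section $J$ of $K_C\otimes f^*\mathcal O(-k)$. A general fibre $\Gamma=\pi^{-1}(\tau)$ avoids the zeros of $J$, and $f$ identifies it with $c$ distinct points of $\mathbb P$. For a form $G$ of degree $k$, apply the residue theorem to $J\cdot f^*G/(\pi-\tau)$. It shows that $G$ cannot be nonzero at exactly one point of $\Gamma$.

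Fix $p\in\Gamma$. Group the other points, at most $2k$ in number, by the line joining them to $p$, and list them group by group as $q_1,q_2,\dots$. Suppose every group has at most $k$ points. Then $q_i$ and $q_{i+k}$ are never in the same group. So for $1\le i\le k$ some hyperplane misses $p$ and contains those of $q_i,q_{i+k}$ that exist. The union of these $k$ hyperplanes contradicts the previous paragraph.

Hence every point of $\Gamma$ lies on a line containing at least $k+2=d-n$ points of $\Gamma$. Two such lines would contain at least $2k+3>c$ points, so there is only one. ∎

Let $s,t$ be homogeneous coordinates on $\mathbb P^1$, and write $\mathcal O=\mathcal O_{\mathbb P^1}$. For integers $0\le a\le b$ with $e:=a+b\ge1$, put
$$E=\mathcal O(a)\,x\oplus\mathcal O(b)\,y,\qquad E_j=\operatorname{Sym}^jE=\bigoplus_{i=0}^j\mathcal O\big(ib+(j-i)a\big)\,x^{j-i}y^i .$$
Sections of twists of these bundles are polynomials in $s,t,x,y$. For $\alpha\in\mathbb Z$ put
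$$\mathcal U=(V\otimes E)\oplus E_c(\alpha)\oplus E_r(-\alpha).$$
A *factorization of type $(a,b,\alpha)$* is a triple $w=(\mu,A,B)\in H^0(\mathcal U)$ such that
$$F(\mu)=AB, \tag{1}$$
where $\mu=x\,u(s,t)+y\,v(s,t)$ and the vectors $u,v$ span a line $\ell_w(\tau)\subset\mathbb P$ at every $\tau\in\mathbb P^1$. The map $\ell_w:\mathbb P^1\to\mathbb G$ has Plücker degree $e$, so it is nonconstant. Since $X$ contains no line, $A$ and $B$ are nonzero. Therefore
$$-cb\le\alpha\le rb. \tag{2}$$

**Lemma 3.** *For some type, the space of factorizations has an irreducible component $W$ whose lines $\ell_w(\tau)$ sweep out a dense subset of $\mathbb P$.*

*Proof.* The lines of Lemma 2 define a morphism $\mathbb P^1\to\mathbb G$, which is nonconstant because $f(C)$ is not a line. Splitting the pullback of the tautological bundle gives $a$, $b$ and $\mu$. The curve $C$ maps birationally to a curve of degree $c$ over $\mathbb P^1$ in the corresponding ruled surface. Its equation $A$ is a section of some $E_c(\alpha)$, and $A$ divides $F(\mu)$.

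So the lines of all factorizations cover a dense open subset of $X$. There are only countably many types and components. Hence for some component $W$, the closure of the union of its lines contains $X$. This closure is irreducible, and it differs from $X$ because it contains a line. So it is $\mathbb P$. ∎

## 4. The count

Fix a general point $w=(\mu,A,B)\in W$. Differentiating (1) gives a map of vector bundles on $\mathbb P^1$:
$$\Phi:\mathcal U\to E_d,\qquad \Phi(\dot\mu,\dot A,\dot B)=\sum_i\dot\mu_i\,(\partial_iF)(\mu)-\dot AB-A\dot B .$$
Let $\mathcal K=\ker\Phi$. We show that $\Phi$ becomes surjective on sections after a twist, and that $\mathcal K$ is large.

### Surjectivity

The next lemma is the elementary form, on $\mathbb P^1$, of the positivity of kernel bundles used by Clemens, Ein and Voisin [C, E, V].

View $\mu$ as a surjection $V^*\otimes\mathcal O\to E$. Its kernel is $M=\bigoplus\mathcal O(-m_i)$, with $m_i\ge0$ and $\sum m_i=e$. Put $m=\max m_i$, so that $1\le m\le e$.

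**Lemma 4.** *For $l\ge m$, the map $\Phi:H^0(\mathcal U(l-1))\to H^0(E_d(l-1))$ is surjective.*

*Proof.* For each $c$ and each type, consider the scheme of all pairs $(w,F)$ satisfying (1). By generic smoothness [Ha, III.10.6], its projection to $S_d$ is surjective on Zariski tangent spaces at every point over some dense open subset of $S_d$. Our very general $F$ lies in all of these countably many open sets. The tangent space at $(w,F)$ consists of the pairs $(\dot w,G)$ with $\Phi(\dot w)+G(\mu)=0$. Hence
$$G(\mu)\in\Phi\big(H^0(\mathcal U)\big)\quad\text{for every }G\in S_d .$$

Since $\Phi$ is $\mathcal O$-linear, it remains to show that the products $g\cdot G(\mu)$, with $g\in H^0(\mathcal O(l-1))$, span $H^0(E_d(l-1))$. For $j\ge0$, every summand of $M\otimes E^{\otimes j}(l-1)$ has degree at least $-1$, so its $H^1$ vanishes. Thus
$$V^*\otimes H^0\big(E^{\otimes j}(l-1)\big)\to H^0\big(E^{\otimes (j+1)}(l-1)\big)$$
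is onto. Apply this for $j=0,\dots,d-1$, and project from $E^{\otimes d}$ to its direct summand $E_d$. ∎

### The kernel

**Lemma 5.** *$\mathcal K$ contains a subsheaf isomorphic to $\mathcal O^{\,n+2}\oplus\mathcal O(a-b)\oplus\mathcal O(b-a)\oplus\mathcal O(1)$.*

*Proof.* By Lemma 3, the image of $W\times\mathbb P^1\to\mathbb G$ has dimension at least $n$. Also $\ell_w$ is nonconstant. So for general $\tau$ we can choose $\xi_1,\dots,\xi_{n-1}\in T_wW\subset H^0(\mathcal K)$ which, together with $\partial_t$, have independent images in the tangent space of $\mathbb G$ at $\ell_w(\tau)$.

For any derivation $\theta$ of $\mathbb C[s,t,x,y]$, the chain rule gives $\Phi(\theta w)=\theta(F(\mu)-AB)=0$. We therefore have sections
$$\xi_1,\dots,\xi_{n-1},\quad x\partial_xw,\quad y\partial_yw,\quad (0,A,-B)\qquad\text{of }\mathcal K,$$
and sections $x\partial_yw$, $y\partial_xw$, $\partial_tw$ of $\mathcal K(b-a)$, $\mathcal K(a-b)$, $\mathcal K(-1)$ respectively. It suffices to check that these $n+5$ sections are independent at $\tau$.

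Let $L=\langle u(\tau),v(\tau)\rangle\subset V$, and regard the $\mu$-components of the sections as elements of $\operatorname{Hom}(L,V)$. The four derivations in $x,y$ give $xu,\,yv,\,xv,\,yu$, a basis of $\operatorname{Hom}(L,L)$. The $\xi_i$ and $\partial_tw$ are independent in the quotient $\operatorname{Hom}(L,V/L)=T_L\mathbb G$. Finally, $(0,A,-B)$ is nonzero and has zero $\mu$-component. ∎

### Rank–nullity

**Proposition 6.** $\binom{r+1}2\le 2n+1$.

*Proof.* For real $z$ define
$$N_j(z)=\sum_{i=0}^j\max\{0,\ ib+(j-i)a+z+e\},\qquad \delta(z)=N_d(0)-N_c(z)-N_r(-z)+e .$$
For integer $z$ we have $N_j(z)=h^0(E_j(z+e-1))$. Also $h^0(V\otimes E(e-1))=3(n+2)e$. Lemma 4 with $l=e$ gives
$$N_d(0)=3(n+2)e+N_c(\alpha)+N_r(-\alpha)-h^0(\mathcal K(e-1)).$$
Lemma 5 gives $h^0(\mathcal K(e-1))\ge(n+5)e+1$. Hence
$$\delta(\alpha)<(2n+2)e. \tag{3}$$

Each $N_j$ is convex, so $\delta$ is concave. To bound $\delta(\alpha)$ from below, it is therefore enough to treat the two endpoints of (2). At $z=rb$ we have
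$$N_d(0)-N_c(rb)=\sum_{i=0}^{r-1}\big(ib+(d-i)a+e\big),$$
$$N_r(-rb)=\sum_{i=0}^r\max\{0,\ e-i(b-a)\}\le e+2ra .$$
Since $e-2a=b-a$, these give
$$\delta(rb)\ \ge\ \sum_{i=1}^r\big(ib+(d-i)a\big)=\binom{r+1}2e+r(c-1)a. \tag{4}$$
Exchanging the roles of $c$ and $r$ gives
$$\delta(-cb)\ge\binom{c+1}2e. \tag{5}$$
As $c\ge r$, concavity yields $\delta(\alpha)\ge\binom{r+1}2e$. Comparing with (3) gives $\binom{r+1}2<2n+2$. ∎

## 5. Proof of Theorem A

*Lower bound.* If $r\le h$ there is nothing to prove. Suppose $r>h$. Then $\binom{r+1}2>2n$, so Proposition 6 forces
$$\binom{r+1}2=2n+1. \tag{6}$$
Thus $r=h'$, and $c\ge d-h'$ in all cases.

Since $\binom{r+1}2$ is odd in (6), we have $r=4j+1$ or $r=4j+2$. Accordingly $n=4j^2+3j$ or $n=4j^2+5j+1$. The inequality $r\le n$ of Lemma 2 excludes $j=0$. So $c\ge d-h$ unless $n$ is exceptional.

*Upper bound.* Let $q\in X$, and take $\Pi$ and $p$ from Proposition 1. Since $X$ contains no line, $D=X\cap\Pi$ is a plane curve of degree $d$ and none of its components is a line. Write $D=\sum D_i$, repeating irreducible components according to their multiplicity, with $q\in D_1$. Projection from $p$ has degree $\deg D_i-\operatorname{mult}_pD_i\ge1$ on $D_i$. Hence
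$$\operatorname{gon}(D_1)\le\sum_i(\deg D_i-\operatorname{mult}_pD_i)=d-\operatorname{mult}_pD\le d-h. \tag{7}$$
This proves $c\le d-h$.

*The plane curves.* Suppose $c=d-h$. The irreducible curves on $X$ of degree at most $d$ and gonality less than $c$ form finitely many algebraic families, and none of these dominates $X$. A general $q$ lies on no such curve, so equality holds throughout (7). Thus $D=D_1$ is irreducible and reduced, $\operatorname{mult}_pD=h$, and projection from $p$ attains $\operatorname{gon}(D)=d-h$. ∎

## 6. Supplement: the exceptional dimensions

This section is not needed for Theorem A. It uses one further result, due to Voisin [V]: *for $n\ge3$, a very general hypersurface of degree $d\ge2n$ in $\mathbb P^{n+1}$ contains no rational curve.*

To prove Theorem B it suffices, by Section 5, to rule out $r>h$. So assume $r>h$ and keep the notation of Section 4. Then (6) holds with $r\ge5$, and it gives $4(n-2r+2)=(r-1)(r-6)$. Therefore
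$$\text{either }(r,n)=(5,7),\qquad\text{or } r\ge6\text{ and }n-r\ge r-2 .$$
In both cases $c\ge n\ge r+2$.

**Step 1: $a=0$ and $B$ is a constant multiple of $y^r$.** For $z\ge0$ the function $N_c$ has slope $c+1$. The slopes of $N_r$ are at most $r+1$. So at $z_0=(r-1)b+a$, inequality (4) gives
$$\delta(z_0)\ge\binom{r+1}2e+r(c-1)a+(c-r)(b-a)\ge(2n+2)e .$$
By (5), also $\delta(-cb)\ge(2n+2)e$. Concavity and (3) force $\alpha>z_0$.

Every coefficient of $B$ except that of $y^r$ then has negative degree, so $B=\beta(s,t)\,y^r$. A zero of $\beta$ would give a line in $X$. Hence $\beta$ is constant and $\alpha=rb$. Setting $y=0$ in (1) gives $F(u)=0$, so $a=0$ by Voisin's theorem. Thus $u$ is a constant vector and $b=e$.

**Step 2: $m$ is close to $e$.** Apply Lemma 4 with $l=m$. By Step 1,
$$h^0(\mathcal U(m-1))-h^0(E_d(m-1))=(n+2)(e+2m)+m-\binom r2e-rm .$$
This equals $h^0(\mathcal K(m-1))$, which is at least $(n+4)m+e+1$ by Lemma 5. Hence $\binom r2e+rm<(n+1)(e+m)$. Put $\varepsilon=e-m\ge0$. Since $\binom r2=2n+1-r$, the inequality reads
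$$m>(n-r)\,\varepsilon. \tag{8}$$

**Step 3: the lines lie in planes of high contact.** We build a scroll from a quotient of $M$, an idea used by Coskun and Riedl [CR].

Write $V=\mathbb Cu\oplus V_0$ and $F(xu+\zeta)=\sum x^{d-i}F_i(\zeta)$ for $\zeta\in V_0$. Let $\bar v$ be the $V_0$-component of $v$. By Step 1, $F_i(\bar v)=0$ for $i<r$; in particular $F_0=0$. The bundle $M$ is the kernel of $\bar v:V_0^*\otimes\mathcal O\to\mathcal O(e)$. Write $M=\mathcal O(-m)\oplus M'$ and put $Q=(V_0^*\otimes\mathcal O)/M'$. There is an exact sequence
$$0\to\mathcal O(-m)\to Q\to\mathcal O(e)\to0,$$
so $Q$ is a globally generated bundle of rank $2$ and degree $\varepsilon$. The quotient $\mu':V^*\otimes\mathcal O\to E':=\mathcal O\oplus Q$ defines planes $\Pi(\tau)\supset\ell_w(\tau)$.

For $1\le i<r$, the image $\bar F_i$ of $F_i$ in $H^0(\operatorname{Sym}^iQ)$ is a section of
$$\ker\big(\operatorname{Sym}^iQ\to\mathcal O(ie)\big)=(\operatorname{Sym}^{i-1}Q)(-m).$$
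The summands of this bundle have degree at most $(i-1)\varepsilon-m$. By (8), $\bar F_i=0$ whenever $i<r$ and $i-1\le n-r$.

On the other hand, $\bar F_1,\dots,\bar F_{r-1}$ cannot all vanish for general $w$. Indeed, pairs consisting of a plane and a point on it form a variety of dimension $3n-1$. Requiring $F$ to vanish to order $r$ on the plane at that point imposes $\binom{r+1}2=2n+1$ independent linear conditions. For general $F$ such pairs thus form a family of dimension at most $n-2$. Their planes sweep out a closed set of dimension at most $n$. By Lemma 3, this set does not contain all the lines of a general $w\in W$.

If $r\ge6$, then $n-r\ge r-2$ and the last two paragraphs contradict each other.

**Step 4: the case $(r,n)=(5,7)$.** Now $m>2\varepsilon$. By Step 3, $\bar F_1=\bar F_2=\bar F_3=0$, and $\bar F_4$ is a multiple of a nonzero section $\nu$ of $(\operatorname{Sym}^3Q)(-m)$. Write
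$$E'=\mathcal O\,x\oplus\mathcal O(a')\,y\oplus\mathcal O(b')\,z,\qquad 0\le a'\le b',\quad a'+b'=\varepsilon .$$
Since $a'+2b'<m$, only the monomial $z^3$ occurs in $\nu$. Since $\nu\ne0$, we have $\varepsilon\ge1$. Thus
$$F(\mu')\in I:=(y,z)^5+z^3(y,z). \tag{9}$$

We repeat the count for this condition. Let $R$ be the direct summand of $\operatorname{Sym}^dE'$ spanned by the monomials outside $I$. These are the $x^{d-i-j}y^iz^j$ with $i+j\le3$, or with $i+j=4$ and $j\le2$. So $R$ has rank $13$ and degree $19a'+13b'\ge13\varepsilon$. Condition (9) says that the $R$-component of $F(\mu')$ vanishes.

As $w$ varies, the planes $\Pi(\tau)$ cover a dense open subset of $\mathbb P^8$. By countability, for some $(a',b')$ the space of surjections $\mu'$ satisfying (9) has an irreducible component $W'$ whose planes sweep out a dense set. At a general $\mu'\in W'$, let $\Phi':V\otimes E'\to R$ be the derivative of (9), and let $\mathcal K'$ be its kernel. The proof of Lemma 4, with $E'$ in place of $E$ and $l=\deg E'=\varepsilon$, shows that $\Phi'$ is surjective on sections after twisting by $\mathcal O(\varepsilon-1)$. Therefore
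$$h^0(\mathcal K'(\varepsilon-1))=9\cdot4\varepsilon-(\deg R+13\varepsilon)\le10\varepsilon. \tag{10}$$

Now consider the map $W'\times\mathbb A^1\to V^3$ sending $(\mu',t)$ to the three coefficient vectors of $\mu'$ at $(1:t)$. The planes they span form a family of dimension at least $6$, since they sweep out a dense subset of $\mathbb P^8$. The connected group of triangular automorphisms of $E'$, those preserving $(z)$ and $(y,z)$, preserves $I$ and hence $W'$. Because $0\le a'\le b'$, it induces the full $6$-dimensional triangular group on each fibre. So the image in $V^3$ has dimension at least $12$.

At a general point, the tangent space of this image is spanned by values of sections of $\mathcal K'$, namely $s\,\partial_t\mu'$ and the elements of $T_{\mu'}W'$. Hence $\mathcal K'$ contains $\mathcal O^{12}$, and $h^0(\mathcal K'(\varepsilon-1))\ge12\varepsilon$. This contradicts (10) and proves Theorem B. ∎
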